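\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{{\mathbb R}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity and asymptotic stability of peakons]{A short proof of rigidity for the Holm--Staley $b$-family and of the asymptotic stability of the Degasperis--Procesi peakon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of two theorems of Molinet: an almost localized solution of the $b$-family with nonnegative momentum density is a peakon, and the Degasperis--Procesi peakons are asymptotically stable among solutions with nonnegative momentum density. The main tool is a single balance law for the momentum. We obtain rigidity for every $b>1$, without assuming exponential decay. At the endpoint $b=1$, which the original statement includes, rigidity is false.
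\end{abstract}

\maketitle

\section{Introduction}

\noindent The Degasperis--Procesi (DP) equation \cite{DP} and the Camassa--Holm equation \cite{CH} are the cases $b=3$ and $b=2$ of the $b$-family of Holm and Staley \cite{HS},
\begin{equation}\label{by}
y_t+uy_x+bu_xy=0,\qquad y=u-u_{xx},\qquad (t,x)\in\R^2 .
\end{equation}
The quantity $y$ is the momentum density. Set $\varphi=e^{-|\cdot|}$, $\varphi_c=c\varphi$ and $p=\varphi/2$, so that $(1-\partial_x^2)^{-1}f=p*f$. For every $b$ and every $c>0$, the peakon $\varphi_c(x-ct)$ solves the weak form of \eqref{by},
\begin{equation}\label{bfamily}
u_t+\partial_x\Bigl(\frac{u^2}{2}+p*\Bigl(\frac b2u^2+\frac{3-b}{2}u_x^2\Bigr)\Bigr)=0 .
\end{equation}
For $b=3$ this equation conserves $F(u)=\int_\R u^3$ and
\[
\H(u)=\int_\R u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u=\int_\R 4v^2+5v_x^2+v_{xx}^2,\qquad v=(4-\partial_x^2)^{-1}u .
\]
By Plancherel's theorem, $\frac14\|u\|_{L^2}^2\le\H(u)\le\|u\|_{L^2}^2$.

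Orbital stability of the peakons is due to Constantin and Strauss \cite{CS} for $b=2$ and, for nonnegative momentum, to Lin and Liu \cite{LL} for $b=3$ (see also \cite{K}). A recent preprint of Chen and Qiao \cite{CQ} treats all $b>1$ in $H^1\cap L^1$, again for momentum of one sign. Asymptotic stability was proved by Molinet, for $b=2$ in \cite{M1} and for $b=3$ in \cite{M2}. Following Martel and Merle \cite{MM}, he deduced it from a rigidity theorem for almost localized solutions, which \cite{M2} states for the $b$-family with $b\ge1$. Analogous results for the Novikov equation are in \cite{P,CLWX}. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{M2}.

Let $\M_+$ be the set of finite nonnegative measures on $\R$ and
\[
Y_+=\{u\in H^1(\R)\,:\,u-u_{xx}\in\M_+\}.
\]
Weak and tight convergence of measures refer to test functions in $C_0(\R)$ and $C_b(\R)$ respectively. By a \emph{solution} we mean a continuous function $u$ on $\R^2$ that satisfies \eqref{bfamily} in the sense of distributions, such that $u(t)\in Y_+$ for all $t$ and the mass of $y(t)$ is locally bounded in $t$. The solutions considered in \cite{M2}, for which $u\in C(\R;H^1)$ and $y$ is weakly continuous with values in $\M_+$, are of this kind by the uniform boundedness principle. Every $u_0\in Y_+$ generates a global solution \cite{ELY,EY}, but our proofs use no well-posedness theory.

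\begin{definition}
A solution is \emph{$Y$-almost localized} if there is a $C^1$ function $x(\cdot)$ with $\dot x\ge c_0>0$ on $\R$ such that
\begin{equation}\label{loc}
\lim_{R\to+\infty}\ \sup_{t\in\R}\ y(t)\bigl(\{s:|s-x(t)|>R\}\bigr)=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{rigidity}
Let $b>1$. Every nonzero $Y$-almost localized solution of \eqref{bfamily} has the form $u(t,x)=\varphi_{c^*}(x-x_0-c^*t)$ with $c^*>0$ and $x_0\in\R$.
\end{theorem}

\begin{remark}\label{rem1}
Theorem 1.1 of \cite{M2} assumes in addition that $u$ decays exponentially, uniformly in time, when $b\notin\{1,2,3\}$. It also allows $b=1$, but in that case it is false. For $b=1$, \eqref{bfamily} is equivalent to $y_t+(uy)_x=0$; see \eqref{cons} below. Given $c,d>0$, the function
\[
u(t,x)=\frac{c}{1+e^{-d}}\bigl(\varphi(x-ct)+\varphi(x-ct-d)\bigr)
\]
equals $c$ at both atoms of $y(t)$, so $y_t+(uy)_x=y_t+cy_x=0$. It is thus a $Y$-almost localized, exponentially decaying solution, and it is not a peakon. The discrepancy comes from a factor $b-1$ missing in the formula for $a'$ in \cite[Proposition 3.4]{M2}. Here and below we refer to the arXiv version of October 2018.
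\end{remark}

\begin{theorem}\label{asymp}
For each $c>0$ there are constants $\eta_0,C>0$ with the following property. Let $0<\eta\le\eta_0$ and $0<\theta<1$, and let $u$ be a solution of the DP equation whose initial datum $u_0\in Y_+$ satisfies
\[
\H(u_0-\varphi_c)\le\eta\,\theta^8 .
\]
Then there are $c^*>0$, with $|c^*-c|\le C\eta^{1/8}$, and $x(\cdot)\in C^1(\R)$ such that, as $t\to+\infty$,
\begin{equation}\label{weak}
\dot x(t)\to c^*,\qquad u(t,\cdot+x(t))\rightharpoonup\varphi_{c^*}\ \text{ in }H^1(\R),
\end{equation}
and, for every $z\in\R$,
\begin{equation}\label{strong}
\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1((-\infty,z)\cup(\theta t,+\infty))}\to0 .
\end{equation}
\end{theorem}

As in \cite{M1,M2}, we first bound the support of $y$ and then follow characteristics. Each step becomes a short computation with the balance law of the momentum.

For the first step we use a weight that vanishes on a half-line. The weighted momentum is then \emph{exactly} monotone. This replaces the almost monotonicity of the energy, the exponential decay and the Jacobian estimates of \cite{M2}.

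For the second step we observe that the momentum to the right of \emph{any} characteristic obeys a logistic inequality. It follows that two characteristics inside the convex hull of the support separate exponentially. This replaces the construction and study of an atom at the edge of the support. The identity behind the logistic inequality has two precedents: Molinet derived it, up to the factor mentioned in Remark \ref{rem1}, for the characteristic that carries that atom \cite[Proposition 3.4]{M2}, and its version for finite sums of peakons is \cite[Lemma 2.1]{CQ}.

For Theorem \ref{asymp} we keep the compactness scheme of \cite{MM,M2}. The exact monotonicity locates all the momentum at large times and gives the limiting speed directly. At no point do we approximate by smooth solutions.

Section \ref{sec2} contains the balance law. Theorem \ref{rigidity} is proved in Section \ref{sec3} and Theorem \ref{asymp} in Section \ref{sec4}. The latter uses the orbital stability estimate of Lin and Liu, which the appendix proves for our class of solutions.

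\section{The balance law for weak solutions}\label{sec2}

Let $u\in Y_+$ and $M=y(\R)$. Then $u=p*y$. We separate the contributions of the momentum on the two sides of $x$:
\[
A(x)=\int_{(-\infty,x]}e^{s-x}\,dy(s),\qquad B(x)=\int_{(x,+\infty)}e^{x-s}\,dy(s).
\]
These functions are nonnegative and right continuous. We have $2u=A+B$ everywhere and $2u_x=B-A$ almost everywhere. Hence
\begin{equation}\label{basic}
u^2-u_x^2=AB,\qquad |u_x|\le u\le \frac M2,\qquad \int_\R u=M .
\end{equation}
Integrating $|(u^2)_x|\le2u^2$ from either end, we also get
\begin{equation}\label{tail}
u(x)^2\le2\min\Bigl(\int_{-\infty}^xu^2,\int_x^{+\infty}u^2\Bigr)\le\|u\|_{L^2}^2 .
\end{equation}
From now on $\kappa=(b-1)/2$.

\begin{lemma}\label{balance}
Let $u$ be a solution, and let $z,\phi\in C^1(\R)$ with $\phi$ and $\phi'$ bounded. Then $t\mapsto\langle y(t),\phi(\cdot-z(t))\rangle$ is locally Lipschitz and, for almost every $t$,
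\begin{equation}\label{bal}
\frac{d}{dt}\langle y,\phi(\cdot-z)\rangle=\langle y,(u-\dot z)\phi'(\cdot-z)\rangle+\kappa\int_\R AB\,\phi'(\cdot-z)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
At each time $u$ is Lipschitz in $x$ and $u_x$ has bounded variation, so $\frac12(u^2)_{xx}=u_x^2+u^2-uy$. Applying $1-\partial_x^2$ to \eqref{bfamily} therefore gives the equivalent equation
\begin{equation}\label{cons}
y_t+\partial_x(uy+\kappa AB)=0 .
\end{equation}
The map $t\mapsto y(t)$ is weakly continuous, because $u$ is continuous and the mass is locally bounded. So \eqref{cons} yields the integrated form of \eqref{bal}, between any two times, when $\phi$ has compact support. By \eqref{basic}, the measures $y$, $uy$ and $AB\,dx$ have masses locally bounded in $t$. The general case follows by truncating $\phi$ and using dominated convergence.
\end{proof}

Taking $\phi=1$ shows that $M$ is conserved. By \eqref{basic} and \eqref{bfamily}, every solution is then bounded and Lipschitz on $\R^2$. Note also that $u(-t,-x)$ is a solution whenever $u$ is.

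\section{Rigidity of $Y$-almost localized solutions of the $b$-family}\label{sec3}

\subsection{A bound on the support of the momentum density}

Let $\psi(s)=0$ for $s\le0$ and $\psi(s)=(1-e^{-s/2})^2$ for $s\ge0$. This $C^1$ function increases from $0$ to $1$ on $[0,+\infty)$. Since $e^{s/2}\psi'(s)$ is nondecreasing on $\R$,
\begin{equation}\label{psi}
\int_{-\infty}^se^{x-s}\psi'(x)\,dx\le\psi'(s)\int_{-\infty}^se^{(x-s)/2}\,dx=2\psi'(s).
\end{equation}
We measure the momentum to the right and to the left of a point $z$ by
\[
J_r(t,z)=\langle y(t),\psi(\cdot-z)\rangle,\qquad J_l(t,z)=\langle y(t),\psi(z-\cdot)\rangle .
\]

\begin{lemma}\label{mono}
Let $b>1$, let $u$ be a solution, and let $z$ be a $C^1$ function with $\dot z\ge\sigma>0$ on an interval $I$.
\begin{enumerate}
\item[(i)] If $u(t,x)\le\sigma/(2b)$ for $t\in I$ and $x\ge z(t)$, then $J_r(t,z(t))$ is nonincreasing on $I$.
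\item[(ii)] If $u(t,x)\le\sigma/(2b)$ for $t\in I$ and $x\le z(t)$, then $J_l(t,z(t))$ is nondecreasing on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), put $\varepsilon=\sigma/(2b)$. On the support of $\psi'(\cdot-z)$ we have $A\le2u\le2\varepsilon$. By Fubini's theorem and \eqref{psi},
\[
\int_\R AB\,\psi'(\cdot-z)\,dx\le2\varepsilon\int_\R B\,\psi'(\cdot-z)\,dx\le4\varepsilon\,\langle y,\psi'(\cdot-z)\rangle .
\]
As $1+4\kappa<2b$, \eqref{bal} gives
\[
\frac{d}{dt}J_r(t,z(t))\le(\varepsilon-\sigma+4\kappa\varepsilon)\,\langle y,\psi'(\cdot-z)\rangle\le0 .
\]
For (ii), apply (i) to $u(-t,-x)$ and $-z(-t)$.
\end{proof}

\begin{proposition}\label{support}
If $b>1$ and $u$ is $Y$-almost localized, there is $R>0$ such that $\supp y(t)\subset[x(t)-R,x(t)+R]$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Let $\sigma=c_0/2$. By \eqref{loc} and $u=p*y$, there is $R$ such that $u(t,x)\le\sigma/(2b)$ whenever $|x-x(t)|\ge R$. Fix $t_0$ and set $z(t)=x(t_0)+R+\sigma(t-t_0)$. For $t\le t_0$ we have $z(t)-x(t)\ge R+\sigma(t_0-t)$, so Lemma \ref{mono}(i) gives
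\[
J_r(t_0,x(t_0)+R)\le J_r(t,z(t))\le y(t)\bigl((z(t),+\infty)\bigr).
\]
By \eqref{loc}, the right-hand side tends to $0$ as $t\to-\infty$. Hence $y(t_0)$ vanishes on $(x(t_0)+R,+\infty)$. The other bound follows by considering $u(-t,-x)$.
\end{proof}

\subsection{The momentum to the right of a characteristic}

A \emph{characteristic} is a solution of $\dot q=u(t,q)$. Since $u$ is bounded and Lipschitz, the characteristics are global and define an increasing homeomorphism of $\R$ at each time.

\begin{lemma}\label{logistic}
Let $b>1$, let $q$ be a characteristic of a solution $u$, and set $\mu(t)=y(t)\bigl((q(t),+\infty)\bigr)$. Then $\mu$ is Lipschitz and, for almost every $t$,
\begin{equation}\label{mu}
\dot\mu=\kappa\,(AB)(t,q(t))=\kappa\iint_{s\le q(t)<s'}e^{s-s'}\,dy(s)\,dy(s') .
\end{equation}
In particular, if $L(t)\in[0,+\infty]$ is the diameter of $\supp y(t)$, then
\begin{equation}\label{logi}
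\kappa e^{-L(t)}\mu(M-\mu)\le\dot\mu\le\kappa\,\mu(M-\mu),
\end{equation}
and $\mu$ can neither reach nor leave the values $0$ and $M$ in finite time.
\end{lemma}

\begin{proof}
Let $\chi\in C^1(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Use \eqref{bal} with $z=q$ and $\phi=\chi(\cdot/\varepsilon)$, and let $\varepsilon\downarrow0$. For each $t$, $\langle y,\phi(\cdot-q)\rangle$ tends to $\mu$. Since $|u(t,x)-\dot q|\le\frac M2|x-q|$, the first term on the right of \eqref{bal} is bounded in absolute value by
\[
\tfrac M2\|\chi'\|_{L^\infty}\;y(t)\bigl((q,q+\varepsilon)\bigr),
\]
which tends to $0$. The second term tends to $\kappa(AB)(t,q)$ by right continuity. Both terms are uniformly bounded, so we may pass to the limit after integrating in time. This proves \eqref{mu}.

The domain of the double integral has measure $\mu(M-\mu)$ for $y\otimes y$, which gives \eqref{logi}. The last assertion follows from Gronwall's lemma.
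\end{proof}

\begin{proposition}\label{dirac}
Let $b>1$ and let $u$ be a solution such that $\supp y(t)$ has diameter at most $L<+\infty$ for all $t\ge0$. Then $y(0)=M\delta_{x_0}$ for some $x_0\in\R$.
\end{proposition}

\begin{proof}
If not, we can start two characteristics $q_1<q_2$ strictly between two points of $\supp y(0)$. The corresponding masses $\mu_1,\mu_2$ lie in $(0,M)$ at $t=0$, hence at all times. So $q_1(t)$ and $q_2(t)$ stay in the convex hull of $\supp y(t)$, and $0<q_2-q_1\le L$ for $t\ge0$.

By the lower bound in \eqref{logi}, $\mu_2(t)\to M$ as $t\to+\infty$. On $[q_1(t),q_2(t)]$ we have $A\le M-\mu_2$ and $B\ge e^{-L}\mu_2$. For large $t$ it follows that $u_x=(B-A)/2\ge e^{-L}M/4$ almost everywhere on this interval, and so
\[
\frac{d}{dt}(q_2-q_1)=\int_{q_1}^{q_2}u_x\,dx\ge\frac{e^{-L}M}{4}\,(q_2-q_1).
\]
This contradicts $0<q_2-q_1\le L$.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}

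Propositions \ref{support} and \ref{dirac} give $y(0)=M\delta_{x_0}$, and $M>0$ because $u\not\equiv0$. Let $q$ be the characteristic issued from $x_0$. By Lemma \ref{logistic}, $\mu\equiv0$ along $q$ and $\mu\equiv M$ along every characteristic to the left of $q$. Thus $y(t)=M\delta_{q(t)}$ for all $t$, that is, $u(t)=\frac M2\varphi(\cdot-q(t))$. Then $\dot q=u(t,q)=M/2$, and the theorem holds with $c^*=M/2$. \qed

\section{Application to the asymptotic stability of the DP peakon}\label{sec4}

In this section $b=3$, and $C$ denotes constants that depend only on $c$. We set $v=(4-\partial_x^2)^{-1}u=\frac14e^{-2|\cdot|}*u$ and $h=p*u^2$. The equation reads
\begin{equation}\label{DP}
u_t+\tfrac12\partial_x(u^2+3h)=0,\qquad\text{or equivalently}\qquad v_t=-\tfrac12h_x ,
\end{equation}
because $u^2+3h=(4-\partial_x^2)h$. The function
\[
\rho=(4-\partial_x^2)^{-1}\varphi=\tfrac13e^{-|\cdot|}-\tfrac16e^{-2|\cdot|}
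\]
is $C^2$, attains its maximum only at $0$, and satisfies $\rho(0)=\frac16$ and $\rho''(0)=-\frac13$.

The following estimate is due to Lin and Liu \cite{LL}. They state it for data in $H^s$ with $s>3/2$, so we include a proof in the appendix.

\begin{proposition}\label{orbital}
Let $u$ be a solution of \eqref{DP} with $\H(u(0)-\varphi_c)\le\delta^8$, where $0<\delta\le1$. For every $t\in\R$ and every maximum point $\xi$ of $v(t)$,
\begin{equation}\label{L2}
\|u(t)-\varphi_c(\cdot-\xi)\|_{L^2}\le C\delta .
\end{equation}
\end{proposition}

Let $u$ be as in Theorem \ref{asymp}. We take $\delta=\eta^{1/8}\theta$, which is as small as we please if $\eta_0$ is small. Since $|u_x|\le u$, the function in \eqref{L2} has $H^1$ norm at most $C$. By interpolation, and by \eqref{tail}, we obtain
\begin{equation}\label{Linf}
\|u(t)-\varphi_c(\cdot-\xi)\|_{L^\infty}\le C\delta^{1/2},\qquad u(t,x)\le C\delta+ce^{-|x-\xi|}.
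\end{equation}

\subsection{The position of the peak}

For $f\in C_b(\R)$ put
\[
\Lambda(f)=\frac12\,\frac{f(0)^2-(p*f^2)(0)}{f(0)-(e^{-2|\cdot|}*f)(0)}
\]
when the denominator does not vanish. For $\lambda>0$ one computes $\Lambda(\varphi_\lambda)=\lambda$, and $\Lambda$ is continuous at $\varphi_\lambda$ under bounded pointwise convergence.

\begin{lemma}\label{modul}
If $\eta_0$ is small, $v(t)$ has a unique maximum point $x(t)$ for each $t$. The function $x(\cdot)$ is $C^1$, and
\begin{equation}\label{speed}
\dot x(t)=\Lambda\bigl(u(t,\cdot+x(t))\bigr)\in[c/2,2c].
\end{equation}
\end{lemma}

\begin{proof}
The derivatives $v_{xx}=4v-u$ and $v_{xt}=\frac12(u^2-h)$ are continuous, so $v_x\in C^1(\R^2)$. By \eqref{Linf} and $\rho''(0)<0$, there is an absolute constant $r>0$ such that, for small $\delta$, $v_{xx}(t,\cdot)<0$ within distance $2r$ of any maximum point of $v(t)$.

Let $\xi$ and $\xi'$ be maximum points of $v(t)$ and $v(t')$. If $t'$ is close enough to $t$, \eqref{Linf} and the Lipschitz continuity of $u$ give $\|\varphi_c(\cdot-\xi)-\varphi_c(\cdot-\xi')\|_{L^\infty}\le C\delta^{1/2}$. For small $\delta$ this forces $|\xi-\xi'|<r$, so $\xi'$ is the only zero of $v_x(t',\cdot)$ in $(\xi-r,\xi+r)$. The case $t'=t$ proves uniqueness. The implicit function theorem then shows that $x(\cdot)$ is $C^1$, with $\dot x=-(v_{xt}/v_{xx})(t,x(t))$. This is the formula in \eqref{speed}, and the bounds follow from \eqref{Linf} and $\Lambda(\varphi_c)=c$.
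\end{proof}

Set $\sigma=\frac18\theta\min(1,c)$. Then $3\sigma<\theta$, and $x(t)-3\sigma t\to+\infty$ as $t\to+\infty$. We choose $\eta_0$, depending only on $c$, so that $C\delta\le\sigma/12$ in \eqref{Linf}. There is then $R>0$ such that
\begin{equation}\label{small}
u(t,x)\le\sigma/6\qquad\text{whenever }|x-x(t)|\ge R .
\end{equation}
This is the smallness required in Lemma \ref{mono}.

\subsection{Location of the momentum for large times}

We first look to the right of the peak. On $[0,t_0]$, the line $z(t)=x(t_0)+R+\sigma(t-t_0)$ stays to the right of $x(t)+R$. By Lemma \ref{mono}(i),
\begin{equation}\label{right}
\psi(1)\;y(t_0)\bigl([x(t_0)+R+1,+\infty)\bigr)\le J_r\bigl(0,\,x(t_0)+R-\sigma t_0\bigr),
\end{equation}
and the right-hand side tends to $0$ as $t_0\to+\infty$.

We now look to the left. By Lemma \ref{mono}(ii), $J_l(t,x(t)-R)$ is nondecreasing, with a limit $\ell\le M$. Put $m(t)=y(t)\bigl((-\infty,2\sigma t)\bigr)$. For $t\ge t_0$, the line $z(t)=x(t_0)-R+\sigma(t-t_0)$ stays to the left of $x(t)-R$, and for large $t$ it is also to the left of $2\sigma t$. For such $t$, Lemma \ref{mono}(ii) gives
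\[
m(t)\ge J_l(t,z(t))\ge J_l(t_0,x(t_0)-R).
\]
As $t_0$ is arbitrary, $\liminf_{t\to+\infty}m(t)\ge\ell$. On the other hand, for large $t$,
\[
\ell\ge J_l(t,x(t)-R)\ge\psi\bigl(x(t)-R-2\sigma t\bigr)\,m(t)+\psi(1)\;y(t)\bigl([2\sigma t,x(t)-R-1]\bigr).
\]
The coefficient of $m(t)$ tends to $1$. Hence $m(t)\to\ell$ and the last term tends to $0$.

Let $\nu_t$ be the restriction of $y(t)$ to $[2\sigma t,+\infty)$, translated by $-x(t)$. Set $K=[-R-1,R+1]$ and $c^*=(M-\ell)/2$. Together with \eqref{right}, we have shown that
\begin{equation}\label{nu}
\nu_t(\R)\to2c^*\quad\text{and}\quad\nu_t(\R\setminus K)\to0\qquad\text{as }t\to+\infty .
\end{equation}

\subsection{Convergence on $(\theta t,+\infty)$ and convergence of the speed}

Let $t_n\to+\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
u(t_n+t,x(t_n)+x)\to\tilde u(t,x),\qquad x(t_n+t)-x(t_n)\to\tilde x(t),
\]
locally uniformly. By dominated convergence, the bounded Lipschitz function $\tilde u$ satisfies \eqref{DP}. For each $t$ the momentum densities converge to $\tilde y(t)=\tilde u(t)-\tilde u_{xx}(t)$ in the sense of distributions, hence weakly as measures. So $\tilde y(t)\in\M_+$ has mass at most $M$, and $\tilde u$ is a solution.

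In this frame the part of $y$ omitted from $\nu_{t_n+t}$ escapes to $-\infty$. By \eqref{nu}, $\tilde y(t)$ is therefore supported in $\tilde x(t)+K$ and has mass $2c^*$, and $\nu_{t_n}\to\tilde y(0)$ tightly. Proposition \ref{dirac} gives $\tilde y(0)=2c^*\delta_{x_0}$, that is, $\tilde u(0)=\varphi_{c^*}(\cdot-x_0)$. By \eqref{Linf}, $\tilde u(0,0)>0$, so $c^*>0$. The functions $v(t_n,\cdot+x(t_n))$ are maximal at $0$ and converge pointwise to $c^*\rho(\cdot-x_0)$, so $x_0=0$. Fatou's lemma in \eqref{L2} then gives $|c^*-c|\le C\delta\le C\eta^{1/8}$.

The limit does not depend on the sequence, so $\nu_t\to2c^*\delta_0$ tightly as $t\to+\infty$. The function $s\mapsto\|p(\cdot-s)-p\|_{H^1}$ is bounded, continuous and zero at $0$. Therefore
\[
\|p*\nu_t-\varphi_{c^*}\|_{H^1}\le\int_\R\|p(\cdot-s)-p\|_{H^1}\,d\nu_t(s)+|\nu_t(\R)-2c^*|\,\|p\|_{H^1}\to0 .
\]
The difference $u(t)-(p*\nu_t)(\cdot-x(t))$ is the convolution of $p$ with a measure of mass at most $M$ carried by $(-\infty,2\sigma t)$. Its norm in $H^1(3\sigma t,+\infty)$ is thus at most $Me^{-\sigma t}$. Hence
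\begin{equation}\label{cv}
\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1(3\sigma t,+\infty)}\to0 .
\end{equation}
As $3\sigma<\theta$, this proves \eqref{strong} on $(\theta t,+\infty)$. As $x(t)-3\sigma t\to+\infty$, it also shows that $u(t,\cdot+x(t))\to\varphi_{c^*}$ locally uniformly. This family is bounded in $H^1$, so it converges weakly in $H^1$, and \eqref{speed} gives $\dot x(t)\to\Lambda(\varphi_{c^*})=c^*$. This proves \eqref{weak}.

\subsection{Convergence on a fixed left half-line}

Let $N(t,z)=\int_{-\infty}^zu(t,x)\,dx$. Integrating \eqref{DP} in $x$, we get
\[
\partial_tN(t,z)=-\tfrac12(u^2+3h)(t,z)\le-\tfrac12u(t,z)^2 .
\]
So $N$ is nonincreasing in $t$ and, for fixed $z$, there are times $t_n\to+\infty$ with $u(t_n,z)\to0$. Since $|u_x|\le u$, we have $u(t,x)\le e^{z-x}u(t,z)$ for $x\le z$. Thus, for $z'<z$,
\[
N(t_n,z)\le N(0,z')+e^{z-z'}u(t_n,z).
\]
Letting $n\to\infty$ and then $z'\to-\infty$, we find that $N(t,z)\to0$ as $t\to+\infty$. By \eqref{basic},
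\[
\|u(t)\|_{H^1(-\infty,z)}^2\le M\,N(t,z)\to0 .
\]
The norm of $\varphi_{c^*}(\cdot-x(t))$ in $H^1(-\infty,z)$ also tends to $0$, because $x(t)\to+\infty$. This completes the proof of \eqref{strong} and of Theorem \ref{asymp}. \qed

\section{Appendix: proof of Proposition \ref{orbital}}

The argument and the functions $g$ and $k$ below are those of Lin and Liu \cite{LL}. Writing them with $|v_x|$ avoids the sum over the local extrema of $v$.

By \eqref{DP} and \eqref{basic}, $u_t\in L^\infty(\R;L^2)$ and $(1-\partial_x^2)v_t=-uu_x$. Since $p'$ is odd,
\[
\frac{d}{dt}\H(u)=-2\int_\R u^2u_x=0,\qquad
\frac{d}{dt}F(u)=-3\int_\R u^3u_x-\frac92\int_\R u^2\,(p'*u^2)=0 .
\]
In particular $\|u(t)\|_{L^\infty}\le\|u(t)\|_{L^2}\le C$ by \eqref{tail}. As $\H(\varphi_c)=c^2/3$, $F(\varphi_c)=2c^3/3$ and $\|u(0)-\varphi_c\|_{L^2}\le2\delta^4$, we have at all times
\begin{equation}\label{HF}
|\H(u)-c^2/3|+|F(u)-2c^3/3|\le C\delta^4 .
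\end{equation}

Fix $t$, let $V=v(\xi)=\max v$, and set
\[
g=2v+v_{xx}-3|v_x|,\qquad k=16v-v_{xx}-6|v_x|=u+12v-6|v_x| .
\]
Since $\varphi\le6\rho$ and $y\ge0$, we have $u\le6v$, and so $k\le18V$. Expanding, with $u=4v-v_{xx}$, gives
\begin{align*}
g^2&=4v^2+5v_x^2+v_{xx}^2-12v|v_x|+\bigl(4vv_x-3v_x|v_x|\bigr)_x,\\
kg^2&=u^3-216v^2|v_x|+\bigl(108v^2v_x+9v_x^3-54vv_x|v_x|\bigr)_x .
\end{align*}
We integrate $kg^2\le18Vg^2$ over $\R$. The function $v$ goes from $0$ to $V$ and back to $0$, so $\int_\R v(V-v)|v_x|\ge2\int_0^Vs(V-s)\,ds=V^3/3$. Hence
\[
F(u)\le18V\H(u)-216\int_\R v(V-v)|v_x|\le18V\H(u)-72V^3 .
\]
With $\gamma=6V\in[0,C]$ and \eqref{HF}, this becomes $(\gamma-c)^2(\gamma+2c)\le C\delta^4$, so $|\gamma-c|\le C\delta^2$. Finally, since $(1-\partial_x^2)\varphi_c=2c\delta_0$,
\[
\H\bigl(u-\varphi_c(\cdot-\xi)\bigr)=\H(u)+\frac{c^2}{3}-4cV\le\frac{2c}{3}(c-\gamma)+C\delta^4\le C\delta^2 ,
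\]
which implies \eqref{L2}. \qed

\end{document}
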